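\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Reg}{Reg}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\N}{\mathbb{N}}

\title[The Register Function of Butterfly Trees]
{A Law of Large Numbers for the\\ Register Function of Butterfly Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butterfly trees are built by repeatedly attaching one binary tree to an extreme leaf of
another. Peca-Medlin conjectured that the register function (Horton--Strahler number) of a
uniform butterfly tree with $2^n$ nodes is asymptotic to $\alpha n$, for a constant
$\alpha$ strictly between $1/3$ and $1/2$. We prove this. The expected value is
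$\alpha n+O(\log n)$, the fluctuations are bounded with doubly exponential tails, and
$3/7\le\alpha<0.4844$. As a consequence, the branches of these trees obey Horton's law
with ratio $2^{1/\alpha}>4$.

The law of large numbers and the tail bounds extend to the binary search trees of random
elements of arbitrary iterated wreath products.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the branching complexity of random binary trees that are assembled
from independent copies of smaller ones. We treat two models: butterfly trees, and the
more general search trees that come from iterated wreath products. We first describe both
models and the results obtained for them.

\subsection{Butterfly Trees}

A binary tree is a leaf $\square$, or an inner node with an ordered pair of binary
subtrees. We write $\bullet$ for the tree with one inner node. The leftmost and the
rightmost leaf of a tree are its \emph{extreme leaves}. For trees $s,t\ne\square$, let
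$s\oplus t$ and $s\ominus t$ be obtained from $s$ by putting $t$ in place of the rightmost
and of the leftmost leaf, respectively.

The random butterfly tree $T_n$ has $2^n$ inner nodes. It is defined by $T_0=\bullet$ and
\[
  T_{n+1}=\begin{cases}T_n'\oplus T_n''&\text{with probability }1/2,\\
  T_n'\ominus T_n''&\text{with probability }1/2,\end{cases}
\]
where $T_n'$ and $T_n''$ are copies of $T_n$, independent of each other and of the choice
of the operation. Peca-Medlin and Zhong~\cite{PZ} introduced these trees as the binary
search trees of butterfly permutations. These permutations occur in Gaussian elimination
and form a Sylow $2$-subgroup of the symmetric group on $2^n$ letters.

Let $R_n$ be the register function of $T_n$. Peca-Medlin~\cite[Conjecture~1]{PM}
conjectured that $R_n/n$ converges in probability to a constant $\alpha$. His evidence
consists of exact computations for $n\le8$ and simulations for $n\le25$, which suggest
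$\alpha\approx0.4450$. This would place the model strictly between two solved ones. If the
two copies are taken to be identical, the limit is $1/3$, while uniform binary trees with
$2^n$ nodes give $1/2$.

We prove that the limit exists, even almost surely, and that $3/7\le\alpha<0.4844$. The
simulated value lies in this interval, but we do not certify its digits. We also show that
the variance of $R_n$ is bounded, and we determine the exponential rate at which the
number $X_{n;r}$ of $r$-branches decays with $r$. Table~\ref{tab:results} lists these
results.

\begin{table}[ht]
\centering
\begin{tabular}{|c||cc|}
\hline
& Register function ($R_n$) & $r$-branches ($X_{n;r}$)\\
\hline\hline
exact recursion & Proposition~\ref{prop:recursion} & Proposition~\ref{prop:branches}\\
fluctuations & Theorem~\ref{thm:tails} & Theorem~\ref{thm:branches}\\
asymptotic growth & Theorems~\ref{thm:lln} and~\ref{thm:alpha} & Theorem~\ref{thm:branches}\\
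\hline
\end{tabular}
\vspace{1ex}
\caption{Where to find the results on butterfly trees}
\label{tab:results}
\end{table}

\subsection{Iterated Wreath Products}

The two gluing operations are special cases of a substitution, in which every inner node
of a small tree is replaced by a larger tree. Iterating a random substitution gives the
binary search trees of random elements of iterated wreath products. In
Section~\ref{sec:wreath} we prove the law of large numbers and the tail bounds in this
generality (Theorem~\ref{thm:wreath}).

\section{Gluing and the Register Function}

\subsection{Motivation and Preliminaries}

For $x,y\in\N_0$ put
\[
  x\star y=\begin{cases}\max\{x,y\}&\text{if }x\ne y,\\ x+1&\text{if }x=y.\end{cases}
\]
This operation is nondecreasing in both arguments, and $(x+1)\star(y+1)=(x\star y)+1$.
The \emph{register function} is given by $\Reg(\square)=0$ and
$\Reg(t)=\Reg(t_1)\star\Reg(t_2)$ for a tree $t$ with subtrees $t_1$, $t_2$. The trees
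in~\cite{PM} consist of the inner nodes only, so the number studied there is $R_n-1$.

The parameter goes back to the work of Horton~\cite{Horton} and Strahler~\cite{Strahler}
on rivers. Flajolet, Raoult and Vuillemin~\cite{FRV} and Kemp~\cite{Kemp} showed that its
mean over uniform binary trees of size $N$ is $\log_4N+O(1)$. A single gluing of two such
trees leaves the main term unchanged; see~\cite{PM} and the exact analysis by
Prodinger~\cite{Prodinger}. For butterfly trees, \cite{PM} gives the sharp range
$1\le R_n\le\lfloor n/2\rfloor+1$. It also gives a strong law and a central limit theorem
for the model with identical copies, where the increments are governed by a finite Markov
chain.

The register function of $s\oplus t$ is not determined by those of $s$ and $t$, so we need
more information about a tree. For $t\ne\square$, give the leftmost leaf the value $x$,
the rightmost leaf the value $y$ and all other leaves the value $0$. Evaluate the inner
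nodes with $\star$, and call the value of the root $t[x,y]$. This is a compact form of the
edge profiles of~\cite{PM}, where part~(d) below can also be found.

\begin{proposition}\label{prop:basic}
Let $s,t\ne\square$ be binary trees.
\begin{enumerate}
\item[(a)] The value $t[x,y]$ is nondecreasing in $x$ and $y$. Moreover, $t[0,0]=\Reg(t)$
and $t[x,y]\ge x\star y$.
\item[(b)] We have $(s\oplus t)[x,y]=s\bigl[x,t[0,y]\bigr]$ and
$(s\ominus t)[x,y]=s\bigl[t[x,0],y\bigr]$.
\item[(c)] If $x,y>\Reg(t)$, then $t[x,0]=x$, $t[0,y]=y$ and $t[x,y]=x\star y$.
\item[(d)] With $b=\max\{\Reg(s),\Reg(t)\}$, both $\Reg(s\oplus t)$ and $\Reg(s\ominus t)$
lie in $\{b,b+1\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Values never decrease on the way to the root, and the two extreme leaves lie in different
subtrees of the root. Together with the monotonicity of $\star$ this gives~(a). Part~(b)
restates the definitions. For~(c), note that every subtree of $t$ has register function at
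most $\Reg(t)$. A larger value therefore travels up from an extreme leaf unchanged, unless
it meets the value of the other extreme leaf at the root. Finally,
$\Reg(s\oplus t)=s[0,\Reg(t)]$ is at least $b$ by~(a) and at most $s[0,b+1]=b+1$ by~(c).
The case of $\ominus$ is symmetric.
\end{proof}

To \emph{substitute} a tree $u\ne\square$ for an inner node, we replace the node by $u$
and attach its left and right subtree at the leftmost and the rightmost leaf of $u$.

\begin{proposition}\label{prop:subst}
Let $s\ne\square$ and $1\le a\le b$. Let $t$ arise from $s$ by substituting, for every
inner node, some tree with register function between $a$ and $b$. Then
\[
  a+\Reg(s)-1\le\Reg(t)\le b+\Reg(s).
\]
\end{proposition}
\begin{proof}
We use induction on $s$. Let $u$ be the tree substituted for the root. Let $r_1$, $r_2$ be
the register functions of the two subtrees of $s$, and let $x_1$, $x_2$ be their register
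functions after the substitution. Then $\Reg(t)=u[x_1,x_2]$.

If both subtrees are leaves, then $\Reg(t)=\Reg(u)$ and $\Reg(s)=1$. If just one of them
is a leaf, say the second, then $\Reg(s)=r_1$, and Proposition~\ref{prop:basic} gives
\[
  a+r_1-1\le x_1\le u[x_1,0]\le u[b+r_1,0]=b+r_1 .
\]
Otherwise
\[
  (a-1+r_1)\star(a-1+r_2)\le u[x_1,x_2]\le u[b+r_1,b+r_2]=(b+r_1)\star(b+r_2),
\]
and the two bounds equal $a-1+\Reg(s)$ and $b+\Reg(s)$.
\end{proof}

For $0\le k\le n$, the construction of $T_n$ uses $2^{n-k}$ independent copies of $T_k$.
We call them the \emph{blocks of level $k$}. A block of positive level is glued from two
blocks of the previous level, its \emph{halves}. The register function of a block always
refers to the block on its own, before anything is attached to it.

Substitution commutes with $\oplus$ and $\ominus$. Hence contracting every block of level
$n$ in $T_{n+k}$ to a single node leaves a copy of $T_k$, and $T_{n+k}$ is recovered by
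substituting the blocks back. Proposition~\ref{prop:subst} will turn this reduction into
an approximate additivity of $\E R_n$.

The distribution of $R_n$ itself can be computed from the numbers
\[
  F_n(x,y;m)=\P(T_n[x,y]\le m).
\]

\begin{proposition}\label{prop:recursion}
The number $F_0(x,y;m)$ is $1$ if $x\star y\le m$ and $0$ otherwise. For $n\ge0$ we have
$F_n(x,y;m)=F_n(y,x;m)$ and
\begin{equation}\label{eq:recursion}
  2F_{n+1}(x,y;m)=\sum_{k=0}^{m}\P(T_n[0,y]=k)\,F_n(x,k;m)
  +\sum_{k=0}^{m}\P(T_n[x,0]=k)\,F_n(k,y;m).
\end{equation}
\end{proposition}
\begin{proof}
The mirror image of $T_n$ has the same distribution as $T_n$, which gives the symmetry.
For~\eqref{eq:recursion}, apply Proposition~\ref{prop:basic}(b) and condition on the
second half. Values $k>m$ do not contribute, by Proposition~\ref{prop:basic}(a).
\end{proof}

The probabilities in~\eqref{eq:recursion} are differences of values of $F_n$. Thus
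$\E R_n$ can be computed with a number of arithmetic operations that is polynomial in $n$.

\subsection{Fluctuations}

A single gluing can raise the register function by one even if the attached tree is very
simple. Such gains cannot accumulate, however, as the next proposition shows.

\begin{proposition}\label{prop:two-halves}
Let $b\ge1$. If no block of $T_n$ has two halves with register function greater than $b$,
then $R_n\le b+2$.
\end{proposition}
\begin{proof}
We show by induction on the level that every block $u$ satisfies $u[b+1,b+1]\le b+2$. This
suffices by Proposition~\ref{prop:basic}(a). For $u=\bullet$ we have equality.

By symmetry, let $u=s\oplus t$. If $\Reg(t)\le b$, then
Proposition~\ref{prop:basic}(b) and~(c) give
\[
  u[b+1,b+1]=s\bigl[b+1,t[0,b+1]\bigr]=s[b+1,b+1]\le b+2 .
\]
Otherwise $\Reg(s)\le b$. Since $t[0,b+1]\le t[b+1,b+1]\le b+2$, we obtain
\[
  u[b+1,b+1]\le s[b+1,b+2]=(b+1)\star(b+2)=b+2 .\qedhere
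\]
\end{proof}

Let $m_n$ be the largest integer with $\P(R_n\ge m_n)>1/2$. Then $m_0=1$, and $m_n$ is
nondecreasing by Proposition~\ref{prop:basic}(d). We also put
$\sigma=\sum_{j\ge0}2^{-2^j}<0.82$.

\begin{theorem}\label{thm:tails}
For all $n,j\in\N_0$ we have $m_{n+1}\le m_n+3$ and
\begin{equation}\label{eq:tails}
  \P(R_n>m_n+2j)\le2^{-2^j},\qquad \P(R_n<m_n-3j)\le2^{-2^j}.
\end{equation}
In particular, $-3\sigma\le\E R_n-m_n\le2\sigma$ and $\V R_n=O(1)$.
\end{theorem}
\begin{remark}
Thus the central limit theorem of~\cite{PM} for identical copies, in which the variance
grows linearly, has no counterpart for independent copies. Comparison with the maximum of
independent copies is a standard route to tightness; see Dekking and Host~\cite{DH} and
Bramson and Zeitouni~\cite{BZ}. The doubly exponential upper tail comes from
Proposition~\ref{prop:two-halves}.
\end{remark}
\begin{proof}
For $x\ge2$ let $\lambda_n(x)=-\log\P(R_n<x)$. By Proposition~\ref{prop:basic}(d),
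\begin{equation}\label{eq:square}
  \P(R_{n+1}<x)\le\P(R_n<x)^2,
\end{equation}
so $\lambda_{n+1}(x)\ge2\lambda_n(x)$. Consequently,
\begin{equation}\label{eq:backwards}
  \P(R_k\ge x)\le\lambda_k(x)\le2^{k-n}\lambda_n(x)\qquad\text{for }0\le k\le n.
\end{equation}
We apply Proposition~\ref{prop:two-halves} with $b=x-1$. There are $2^{n-k-1}$ blocks of
level $k+1$, and the two halves of each are independent. Therefore
\[
  \P(R_n\ge x+2)\le\sum_{k=0}^{n-1}2^{n-k-1}\,\P(R_k\ge x)^2
  \le\lambda_n(x)^2\sum_{i\ge1}2^{i-1}4^{-i}=\frac{\lambda_n(x)^2}{2}.
\]
For $0\le q\le1/2$, convexity gives $-\log(1-q)\le2q\log2$, and $2\log^22<1$. We conclude
that
\begin{equation}\label{eq:quadratic}
  \P(R_n\ge x+2)\le\P(R_n\ge x)^2\qquad\text{whenever }\P(R_n\ge x)\le1/2 .
\end{equation}
Iterating~\eqref{eq:quadratic} from $x=m_n+1$ proves the first bound in~\eqref{eq:tails}.

That bound with $j=1$ and Proposition~\ref{prop:basic}(d) give
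\[
  \P(R_{n+1}>m_n+3)\le2\,\P(R_n>m_n+2)\le1/2,
\]
so $m_{n+1}\le m_n+3$. For $j\le n$ we now have $m_n-3j\le m_{n-j}$, and
\eqref{eq:square} yields
\[
  \P(R_n<m_n-3j)\le\P(R_{n-j}<m_{n-j})^{2^j}\le2^{-2^j}.
\]
For $j>n$ this probability vanishes, because $m_n\le3n+1$ and $R_n\ge1$. Summing the tails
gives $\E(R_n-m_n)^+\le2\sigma$, $\E(m_n-R_n)^+\le3\sigma$ and
$\E(R_n-m_n)^2=O(1)$.
\end{proof}

\subsection{The expected value}

The tails in Theorem~\ref{thm:tails} are so thin that exponentially many blocks have
almost the same register function. This is what makes the reduction to the contracted tree
accurate.

\begin{theorem}\label{thm:lln}
There is a constant $\alpha$ such that
\begin{equation}\label{eq:mean}
  |\E R_n-\alpha n|\le3\log_2n+9\qquad\text{for all }n\ge1 .
\end{equation}
Moreover, $R_n=\alpha n+O(\log n)$ almost surely, for any coupling of the trees $T_n$. In
particular, $R_n/n\to\alpha$ in probability.
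\end{theorem}
\begin{remark}
This is the convergence conjectured in~\cite[Conjecture~1]{PM}. The passage from
approximate additivity to a limit is classical; see Hammersley~\cite{Hammersley}. Together
with Proposition~\ref{prop:recursion}, the bound~\eqref{eq:mean} shows that $\alpha$ can
be computed to any prescribed accuracy.
\end{remark}
\begin{proof}
Write $e_n=\E R_n$. Let $n\ge0$ and $k\ge1$, and put $J=\lfloor\log_2k\rfloor+1$, so that
$2^J\ge k+1$. Let $A$ and $B$ be the smallest and the largest register function among the
$2^k$ blocks of level $n$ in $T_{n+k}$. For $i\ge0$, the first bound in~\eqref{eq:tails}
gives
\[
  \P(B>m_n+2J+2i)\le2^k\,2^{-(k+1)2^i}\le2^{-2^i}.
\]
In the same way, the second bound gives $\P(A<m_n-3J-3i)\le2^{-2^i}$. Summing over $i$ and
using Theorem~\ref{thm:tails}, we find
\[
  \E B\le m_n+2J+2\sigma\le e_n+2J+5\sigma,\qquad
  \E A\ge m_n-3J-3\sigma\ge e_n-3J-5\sigma .
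\]
Contracting these blocks leaves a copy of $T_k$. Taking expectations in
Proposition~\ref{prop:subst}, we obtain $\E A+e_k-1\le e_{n+k}\le\E B+e_k$. Hence
\[
  |e_{n+k}-e_n-e_k|\le3J+1+5\sigma\le3\log_2k+9=:\varepsilon_k .
\]

The right-hand side does not depend on $n$. For $n=jk+r$ with $0\le r<k$, it follows that
$|e_n-je_k-e_r|\le j\varepsilon_k$. Thus every limit point of $e_n/n$ is within
$\varepsilon_k/k$ of $e_k/k$. As $\varepsilon_k/k\to0$, the sequence $e_n/n$ has a limit
$\alpha$, and $|e_k-\alpha k|\le\varepsilon_k$. This is~\eqref{eq:mean}.

Finally, take $2^j\ge2\log_2n$ in~\eqref{eq:tails}. The Borel--Cantelli lemma shows that
$R_n-m_n=O(\log\log n)$ almost surely.
\end{proof}

\subsection{Bounds for the constant}

To locate $\alpha$ we extract a small system of inequalities from~\eqref{eq:recursion}.
For a fixed level $n$ put
\[
  v_m=F_n(0,0;m),\qquad w_m=F_n(0,m;m),\qquad z_m=F_n(m-1,m;m),
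\]
where $m\ge0$ in the first two definitions and $m\ge1$ in the third. Let $v_{-1}=0$. A
prime denotes the same quantity at level $n+1$.

We have $v_m=\P(R_n\le m)$, so $v_{m-1}\le v_m$ and $v_m'\le v_m$. Furthermore,
$z_m\le w_m\le v_m$ and $v_0=w_0=0$. At level $0$, all three quantities equal $1$ for
every $m\ge1$.

\begin{proposition}\label{prop:system}
For $m\ge1$ we have
\begin{gather}
  v_mw_m\le v_m'\le v_mw_m+(v_m-w_m)v_{m-1},\label{eq:v}\\
  w_m^2+z_mv_{m-1}\le2w_m'\le w_m^2+z_mv_{m-1}+w_mv_{m-2},\label{eq:w}\\
  2z_m'=z_m(w_m+w_{m-1}).\label{eq:z}
\end{gather}
\end{proposition}
\begin{proof}
For $x=y=0$ the two sums in~\eqref{eq:recursion} are equal, so
\[
  v_m'=\sum_{k\le m}\P(R_n=k)F_n(0,k;m).
\]
The last factor equals $w_m$ for $k=m$ and lies between $w_m$ and $v_m$ for $k<m$. This
gives~\eqref{eq:v}.

Next let $y=m$. Since $T_n[0,m]\ge m$, the first sum in~\eqref{eq:recursion} reduces to
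$w_mF_n(x,m;m)$. In the second sum the term $k=m$ vanishes, because $T_n[m,m]\ge m+1$. For
$x=0$ we get
\[
  2w_m'=w_m^2+\sum_{k<m}\P(R_n=k)F_n(k,m;m).
\]
The last factor equals $z_m$ for $k=m-1$ and lies between $z_m$ and $w_m$ for $k<m-1$.
This gives~\eqref{eq:w}. For $x=m-1$, the inequality $T_n[m-1,0]\ge m-1$ reduces the
second sum to $w_{m-1}z_m$, which gives~\eqref{eq:z}.
\end{proof}

\begin{theorem}\label{thm:alpha}
The constant of Theorem~\ref{thm:lln} satisfies
\[
  0.4285<\frac37\le\alpha\le\frac{\log32}{\log1281}<0.4844 .
\]
\end{theorem}
\begin{remark}
We regard $\alpha$ as the speed of a front and bound it by comparison functions, as is
usual for monotone recursions; see Weinberger~\cite{Weinberger}.
\end{remark}
\begin{proof}
We begin with the upper bound. Let $V_m=1-v_m$, $W_m=1-w_m$ and $Z_m=1-z_m$. For
$p,q\in[0,1]$ we have $1-pq\le(1-p)+(1-q)$. Hence the lower bounds in~\eqref{eq:v}
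and~\eqref{eq:w}, together with~\eqref{eq:z}, imply for $m\ge1$ that
\[
  V_m'\le V_m+W_m,\qquad W_m'\le W_m+\frac{Z_m+V_{m-1}}2,\qquad
  Z_m'\le Z_m+\frac{W_m+W_{m-1}}2 .
\]
We claim that at level $n$, with $\theta=32^n\,1281^{-m}$,
\[
  V_m\le\theta,\qquad W_m\le31\,\theta,\qquad Z_m\le641\,\theta .
\]
For $m=0$ the first two bounds are trivial and the third is not needed. For $n=0$ and
$m\ge1$ the left-hand sides vanish. The induction step follows from the identities
\[
  1+31=32,\qquad 31+\frac{641+1281}2=32\cdot31,\qquad
  641+\frac{31+31\cdot1281}2=32\cdot641 .
\]
Thus $\P(R_n>m)\le32^n\,1281^{-m}$, and Theorem~\ref{thm:lln} gives
$\alpha\le\log32/\log1281$.

For the lower bound, let $H(n,a)$ be the statement that at level $n$
\[
  v_a\le10^{-4},\qquad w_{a+1}\le1/8,\qquad v_{a+1}\le1/2,\qquad z_{a+2}\le3/4 .
\]
Proposition~\ref{prop:system} gives $w_1=1/2$ at level $1$. At level $2$ it gives
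$w_1=1/8$, $v_1=1/2$ and $z_2=3/4$. Hence $H(2,0)$ holds. We show that $H(n,a)$ implies
$H(n+7,a+3)$.

The right-hand sides of~\eqref{eq:w} and~\eqref{eq:z} are nondecreasing in every variable,
so we may insert upper bounds into them. The same is true of~\eqref{eq:v}, provided that
the bound $\bar v$ used for $v_m$ is at least the bounds used for $w_m$ and $v_{m-1}$.
Indeed, the right-hand side of~\eqref{eq:v} is nondecreasing in $v_m$. After $v_m$ is
replaced by $\bar v$, it reads $\bar v^2-(\bar v-w_m)(\bar v-v_{m-1})$.

Table~\ref{tab:bounds} records seven steps of this computation. Its first row is $H(n,a)$.
Every further row results from the preceding one by~\eqref{eq:v}--\eqref{eq:z}, rounding
upwards. To the left of the printed cells of a row, all quantities are at most $10^{-4}$,
because $z_m\le w_m\le v_m$ and $v_m$ is monotone in $m$ and in the level. To the right of
them, and wherever a dash appears, we use the bound $1$.

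\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c||c|c|c|c|c|}
\hline
level & $m=a+1$ & $m=a+2$ & $m=a+3$ & $m=a+4$ & $m=a+5$\\
\hline\hline
$n$   & 1250, 1250, 5000 & 7500, --, -- & & & \\
$n+1$ & 79, 79, 626 & 4219, 6876, -- & & & \\
$n+2$ & 1, 1, 6 & 1468, 2497, 7072 & 8438, --, -- & & \\
$n+3$ & 1, 1, 1 & 184, 313, 1769 & 5273, 7987, -- & & \\
$n+4$ & & 3, 5, 56 & 2189, 3657, 8344 & 8994, --, -- & \\
$n+5$ & & 1, 1, 1 & 401, 675, 3078 & 6142, 8781, -- & \\
$n+6$ & & & 14, 23, 209 & 2904, 4801, 9157 & 9391, --, --\\
$n+7$ & & & 1, 1, 1 & 701, 1184, 4488 & 6950, --, --\\
\hline
\end{tabular}
\vspace{1ex}
\caption{Upper bounds for $z_m$, $w_m$, $v_m$, in units of $10^{-4}$}
\label{tab:bounds}
\end{table}

The last row implies $H(n+7,a+3)$. By induction, $\P(R_{7k+2}\le3k)\le10^{-4}$ for all
$k\ge0$. Theorem~\ref{thm:lln} now yields $\alpha\ge3/7$.
\end{proof}

\subsection{The number of $r$-branches}

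Label every node of a tree with the register function of the subtree rooted there. For
$r\ge1$, an \emph{$r$-branch} is a maximal chain of nodes with label $r$. The lowest nodes
of the $r$-branches are exactly the nodes with label at least $r$ whose two children have
labels less than $r$. We call these nodes \emph{$r$-minimal}. None of them is an ancestor
of another, and every subtree with register function at least $r$ contains one.

Let $X_r(t)$ be the number of $r$-branches of $t$, and let $X_{n;r}=X_r(T_n)$.

\begin{proposition}\label{prop:branches}
Let $u$ be $s\oplus t$ or $s\ominus t$. Then $X_r(u)=X_r(s)+X_r(t)+\Delta$ with
$\Delta\in\{-1,0,1\}$. If $\Reg(u)<r$, then $\Delta=0$.
\end{proposition}
\begin{proof}
Whether a node is $r$-minimal depends only on the subtree rooted there. This subtree
changes only on the path from the root of $s$ to the leaf at which $t$ is attached. The
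path contains at most one $r$-minimal node before the gluing, and at most one after it. If
$\Reg(u)<r$, all three counts are zero.
\end{proof}

\begin{theorem}\label{thm:branches}
For every $r\ge1$ there is a constant $\beta_r>0$ such that
\[
  |\E X_{n;r}-\beta_r2^n|\le1,\qquad \V X_{n;r}\le6\cdot2^n
\]
for all $n$. As $r\to\infty$,
\begin{equation}\label{eq:horton}
  \log_2\beta_r=-\frac r\alpha+O(\log r).
\end{equation}
In particular, $\beta_r^{-1/r}$ converges to $2^{1/\alpha}$, which lies between $4.18$ and
$5.04$.
\end{theorem}
\begin{remark}
For uniform binary trees the corresponding densities are $4^{-r}$; see Moon~\cite{Moon}.
Butterfly trees therefore satisfy Horton's law, in the root sense, with a strictly larger
ratio.
\end{remark}
\begin{proof}
By Proposition~\ref{prop:branches}, $X_{n;r}$ is the sum of $2^nX_r(\bullet)$ and of one
term $\Delta$ for each block of positive level. The $2^{n-k}$ terms at level $k$ are
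independent copies of a variable $\Delta_k$ with $|\Delta_k|\le1$. Put
\[
  \beta_r=X_r(\bullet)+\sum_{k\ge1}2^{-k}\,\E\Delta_k .
\]
Then $|\E X_{n;r}-\beta_r2^n|\le\sum_{k>n}2^{n-k}=1$. By Minkowski's inequality, the
standard deviation of $X_{n;r}$ is at most $\sum_{k\ge1}2^{(n-k)/2}<\sqrt6\cdot2^{n/2}$.

Let $\ell_r$ be the least $n$ with $m_n\ge r$. It exists because $\alpha>0$. By
Theorems~\ref{thm:tails} and~\ref{thm:lln}, the sequence $m_n$ has bounded increments and
$m_n=\alpha n+O(\log n)$. Hence $\ell_r=r/\alpha+O(\log r)$.

For an upper bound on $\beta_r$, let $r\ge2$ and $\ell=\ell_r$. Then $X_r(\bullet)=0$ and
$\lambda_{\ell-1}(r)\le\log2$. By~\eqref{eq:backwards}, we have
$\P(R_k\ge r)\le2^{k-\ell+1}$ for $k<\ell$. Since $\Delta_k=0$ unless $R_k\ge r$,
\[
  \beta_r\le\sum_{k\ge1}2^{-k}\,\P(R_k\ge r)\le(\ell-1)2^{1-\ell}+2^{1-\ell}=\ell\,2^{1-\ell}.
\]

For a lower bound, let $r\ge1$ and $L=\ell_{r+2}$. A block of level $L$ has register
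function at least $r+2$ with probability greater than $1/2$. In that case it has four
disjoint subtrees with register function at least $r$. At least two of them contain no
extreme leaf of the block, so they are also subtrees of $T_n$. Each of them contains an
$r$-minimal node. Thus $\E X_{n;r}\ge2^{n-L}$ for $n\ge L$, and $\beta_r\ge2^{-L}$.

The two bounds prove~\eqref{eq:horton}. The numerical range follows from
Theorem~\ref{thm:alpha}.
\end{proof}

\section{Iterated Wreath Products}\label{sec:wreath}

Fix $d\ge2$ and a random binary tree $S$ with $d$ inner nodes. In this section
$T_0=\bullet$, and $T_{n+1}$ is obtained from a copy of $S$ by substituting copies of
$T_n$ for its inner nodes, all copies being independent. We keep the notation $R_n$,
$m_n$ and $\lambda_n$. There are $d^{n-k}$ blocks of level $k$ in $T_n$, and a block of
positive level has $d$ \emph{parts} instead of two halves.

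For $d=2$ we recover butterfly trees, now with an arbitrary bias between $\oplus$ and
$\ominus$. More generally, let $S$ be the binary search tree of a uniform element of a
permutation group $\Gamma$ of degree $d$. A uniform element of the $(n+1)$-fold wreath
product of $\Gamma$ inserts $d$ intervals of keys one after the other. The intervals are
ordered by a uniform element of $\Gamma$, and each is permuted by an independent uniform
element of the $n$-fold product. Its search tree is therefore distributed as $T_{n+1}$.
This description of wreath products by substitution is taken from~\cite{PZ}.

Let $c$ be the largest register function of a tree with $d$ inner nodes. By
Propositions~\ref{prop:basic}(a) and~\ref{prop:subst}, the register function of a block is
at least that of each part, and it exceeds their maximum by at most $c$.
Proposition~\ref{prop:two-halves} takes the following form.

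\begin{proposition}\label{prop:two-parts}
Let $b\ge1$. If no block of $T_n$ has two parts with register function greater than $b$,
then $R_n\le b+c+2$.
\end{proposition}
\begin{proof}
Put $h=b+c$. We show by induction on the level that every block $u$ satisfies
$u[h+1,h+1]\le h+2$. This is clear for $u=\bullet$.

Otherwise choose a part $s$ of $u$ such that all other parts have register function at
most $b$. Let $u^\circ$ be built like $u$, but with $\bullet$ in place of $s$. Then
$\Reg(u^\circ)\le h$ by Proposition~\ref{prop:subst}.

Consider the subtrees of $u$ that hang off the path from the root of $u$ to the root of
$s$, together with the two subtrees attached at the extreme leaves of $s$. Each of them is
also a subtree of $u^\circ$, so its register function is at most $h$. Each lies entirely
on one side of the root of $s$. It therefore contains at most one extreme leaf of $u$,
which is then one of its own extreme leaves.

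Now give both extreme leaves of $u$ the value $h+1$. By Proposition~\ref{prop:basic}(c),
each of these subtrees receives a value of at most $h+1$. The root of $s$ then receives at
most $s[h+1,h+1]\le h+2$. This bound persists along the path to the root of $u$, because
$(h+2)\star(h+1)=h+2$.
\end{proof}

\begin{theorem}\label{thm:wreath}
There is a constant $K$, depending only on $d$, such that
\begin{equation}\label{eq:wreath-tails}
  \P(|R_n-m_n|>Kj)\le2\cdot2^{-2^j}\qquad\text{for all }n,j\in\N_0 .
\end{equation}
There is a constant $\alpha_S$, depending on the distribution of $S$, such that
$\E R_n=\alpha_Sn+O(\log n)$. Moreover, $\V R_n=O(1)$, and $R_n/n\to\alpha_S$ almost
surely.
\end{theorem}
\begin{proof}
In place of~\eqref{eq:square} we have $\P(R_{n+1}<x)\le\P(R_n<x)^d$. Hence
$\P(R_k\ge x)\le d^{k-n}\lambda_n(x)$ for $k\le n$. For $x\ge2$,
Proposition~\ref{prop:two-parts} gives
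\[
  \P(R_n\ge x+c+2)\le\sum_{i\ge1}d^{i-1}\binom d2d^{-2i}\lambda_n(x)^2
  =\frac{\lambda_n(x)^2}2 .
\]
Thus~\eqref{eq:quadratic} holds with $x+c+2$ in place of $x+2$, and iteration yields
\[
  \P(R_n>m_n+(c+2)j)\le2^{-2^j}.
\]
Put $K=(c+2)d+c$. Taking $j=d$, we find $\P(R_{n+1}>m_n+K)\le d\,2^{-2^d}\le1/2$, so
$m_{n+1}\le m_n+K$. For $j\le n$ it follows that
\[
  \P(R_n<m_n-Kj)\le\P(R_{n-j}<m_{n-j})^{d^j}\le2^{-2^j},
\]
and for $j>n$ this probability is zero. This proves~\eqref{eq:wreath-tails}. It also shows
that $\E R_n=m_n+O(1)$ and $\V R_n=O(1)$.

Substitution is associative, so contracting the $d^k$ blocks of level $n$ in $T_{n+k}$
leaves a copy of $T_k$. Let $J$ be the least integer with $2^J\ge k\log_2d+1$.
By~\eqref{eq:wreath-tails}, the probability that one of these blocks has a register
function differing from $m_n$ by more than $K(J+i)$ is at most $2\cdot2^{-2^i}$.
Proposition~\ref{prop:subst} therefore gives
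\[
  \E R_{n+k}=\E R_n+\E R_k+O(\log(k+1)),
\]
uniformly in $n\ge0$ and $k\ge1$. The last two paragraphs of the proof of
Theorem~\ref{thm:lln} use only such an estimate and the tail bounds, so they give the
remaining assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} M.~Bramson and O.~Zeitouni, \emph{Tightness for a family of recursion
equations}, Ann. Probab. \textbf{37} (2009), 615--653.

\bibitem{DH} F.~M. Dekking and B.~Host, \emph{Limit distributions for minimal displacement
of branching random walks}, Probab. Theory Related Fields \textbf{90} (1991), 403--426.

\bibitem{FRV} P.~Flajolet, J.-C. Raoult, and J.~Vuillemin, \emph{The number of registers
required for evaluating arithmetic expressions}, Theoret. Comput. Sci. \textbf{9} (1979),
99--125.

\bibitem{Hammersley} J.~M. Hammersley, \emph{Postulates for subadditive processes}, Ann.
Probab. \textbf{2} (1974), 652--680.

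\bibitem{Horton} R.~E. Horton, \emph{Erosional development of streams and their drainage
basins}, Geol. Soc. Amer. Bull. \textbf{56} (1945), 275--370.

\bibitem{Kemp} R.~Kemp, \emph{The average number of registers needed to evaluate a binary
tree optimally}, Acta Inform. \textbf{11} (1979), 363--372.

\bibitem{Moon} J.~W. Moon, \emph{On Horton's law for random channel networks}, Ann.
Discrete Math. \textbf{8} (1980), 117--121.

\bibitem{PM} J.~Peca-Medlin, \emph{The Horton--Strahler number of butterfly trees},
arXiv:2509.11384, 2025.

\bibitem{PZ} J.~Peca-Medlin and C.~Zhong, \emph{Heights of butterfly trees},
arXiv:2507.04505, 2025.

\bibitem{Prodinger} H.~Prodinger, \emph{Horton--Strahler numbers for binary butterfly
trees: exact analysis}, arXiv:2510.18664, 2025.

\bibitem{Strahler} A.~N. Strahler, \emph{Hypsometric (area-altitude) analysis of erosional
topography}, Geol. Soc. Amer. Bull. \textbf{63} (1952), 1117--1142.

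\bibitem{Weinberger} H.~F. Weinberger, \emph{Long-time behavior of a class of biological
models}, SIAM J. Math. Anal. \textbf{13} (1982), 353--396.

\end{thebibliography}

\end{document}
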